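\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\,\mathrm{d}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[CMC bigraphs in $\s^2\times\R$ and $\h^2\times\R$]{Constant mean curvature bigraphs in $\s^2\times\R$ and $\h^2\times\R$: existence, embeddedness and an obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $H>0$ and $g\geq2$, we find infinitely many compact Alexandrov embedded surfaces in $\s^2\times\R$ with genus $g$ and constant mean curvature $H$. They are invariant under a rotation of order $g+1$. We show that no embedded surface of genus $g$ has this symmetry when $1+\frac2g\leq4H^2\leq g$, and that embedded ones exist in all genera if and only if $H\leq\frac12$. We also prove that the surfaces with the symmetries of a regular tessellation obtained by Manzano and Torralbo are properly embedded, as they conjectured in $\h^2\times\R$.
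\end{abstract}

\maketitle

\section{Introduction}

The conjugate Plateau construction goes back to Lawson~\cite{La}, who used it to produce doubly periodic surfaces of constant mean curvature $H$ (\emph{$H$-surfaces}) in a slab of $\R^3$. Manzano and Torralbo~\cite{MT1} carried it over to $\s^2\times\R$ and $\h^2\times\R$ through Daniel's correspondence~\cite{Da}. They obtained $\frac12$-surfaces in $\h^2\times\R$ with the symmetries of any regular tessellation. In~\cite{MT2} they treated all regular tessellations of $\s^2$, $\R^2$ and $\h^2$, for $H$ below the value at which the $H$-spheres centered at the vertices become tangent. In particular, they found compact embedded $H$-surfaces of every genus in $\s^2\times\R$ for $0<H<\frac12$. These works raise three questions.
\begin{enumerate}
\item Which genera occur in $\s^2\times\R$ when $H\geq\frac12$? The extension of the existence theorem to all $H>0$ is proposed in~\cite{MT2}.
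\item Are the tessellation surfaces embedded? This is conjectured in~\cite[Section~6]{MT1} for $H=\frac12$ in $\h^2\times\R$. It is listed as open in~\cite{MT2}, even in $\R^3$; see also the survey~\cite{CMT}.
\item Is $H=\frac12$ a true threshold for embedded surfaces in $\s^2\times\R$, as suggested heuristically in~\cite{MT2,MT3}?
\end{enumerate}

We answer the first question completely for Alexandrov embedded surfaces, the class to which the reflection method applies. We answer the second in the affirmative. We settle the third for surfaces with the rotational symmetry of the examples in~\cite{MT2}. We do not decide whether every pair $(H,g)$ is realized by an embedded surface when no symmetry is imposed.

Section~\ref{sec:prelim} attaches to each symmetric bigraph a metric of constant curvature with cone points. In $\R^3$ this idea is due to Gro\ss e-Brauckmann, Kusner and Sullivan~\cite{GKS}.

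In Section~\ref{sec:plateau} we solve the Plateau problem over immersed spherical triangles with one arbitrarily long side. This inserts bulges along the edges of the tessellation, in the spirit of the Euclidean examples in~\cite{GB}. The family of triangles degenerates infinitely many times. The main point is that the period strictly exceeds the length of the limiting chain of spheres just before each degeneration, so that no value is skipped (cf.\ Lemma~\ref{lm:limits}).

Section~\ref{sec:AE} removes the upper bound on $H$ for every tessellation. In particular, \emph{for all $H>0$ and $g\geq2$ there are infinitely many compact Alexandrov embedded $H$-surfaces of genus $g$ in $\s^2\times\R$} (cf.\ Theorem~\ref{thm:AE}).

Section~\ref{sec:emb} shows that \emph{all the surfaces coming from convex triangles are properly embedded} (cf.\ Theorem~\ref{thm:emb}). No Krust-type theorem is needed. This proves the conjecture in~\cite{MT1}, and gives embedded surfaces of each genus in $\s^2\times\R$ for $H=\frac12$ and slightly beyond.

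Finally, in Section~\ref{sec:gap} we prove that \emph{if $1+\frac2g\leq4H^2\leq g$, then no compact embedded $H$-surface of genus $g\geq2$ in $\s^2\times\R$ is invariant under a rotation of order $g+1$} (cf.\ Theorem~\ref{thm:gap}). Hence such surfaces exist in all genera precisely when $H\leq\frac12$.

\section{Preliminaries on bigraphs}\label{sec:prelim}

Let $M^2(c)$ be the simply connected complete surface of curvature $c$. Let $\sn_c$ solve $y''+cy=0$ with $y(0)=0$ and $y'(0)=1$, and put $\cs_c=\sn_c'$. Throughout the paper,
\[
\epsilon\in\{-1,0,1\},\qquad H>0,\qquad \kappa=4H^2+\epsilon,\qquad k_0=\frac{4H^2-\epsilon}{4H}.
\]
On an $H$-surface of $M^2(\epsilon)\times\R$, we denote by $N$ the unit normal opposite to the mean curvature vector, by $u$ the height, and by $\nu=\langle N,\partial_t\rangle$ the angle function. Then $\nu$ is a Jacobi function, $|\nabla u|^2=1-\nu^2$ and $\Delta u=-2H\nu$.

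\subsection{Sister surfaces}
Let $\E(\kappa,H)$ be the homogeneous space which fibers over $M^2(\kappa)$ with bundle curvature $H$. By~\cite[Theorem~5.2]{Da}, simply connected $H$-surfaces of $M^2(\epsilon)\times\R$ correspond isometrically to minimal surfaces of $\E(\kappa,H)$. The correspondence preserves $|\nu|$ and rotates by $\frac\pi2$ the tangent part of the unit vertical field.

Horizontal (resp.\ vertical) geodesics of the minimal surface correspond to curves along which the $H$-surface meets a vertical plane (resp.\ a slice) orthogonally. Half-turns about these geodesics correspond to mirror symmetries~\cite[Lemmas~1 and~2]{MT1}.

\subsection{The cone metric}
Let $S\subset M^2(\epsilon)\times[0,\infty)$ be an immersed $H$-surface with induced metric $\mathrm ds^2$. Assume that it meets the slice $t=0$ orthogonally along part of its boundary, and that $\nu>0$ off that slice. Let $\gamma$ be a component of $S\cap\{t=0\}$, and let $k_g$ be its geodesic curvature in the slice with respect to $-N$.

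\begin{lemma}\label{lm:cone}
Where $\nu>0$, the metric $\mu=\mathrm ds^2-(*\mathrm du)^2$ has constant curvature $\kappa$ and area element $\nu\df A$. With respect to $\mu$, we have $|\nabla u|^2=1-\nu^2$ and
\begin{equation}\label{eq:height}
\operatorname{div}\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}=-2H.
\end{equation}
Moreover, $k_g<2H$, and $\gamma$ collapses in the metric $\mu$ to a vertex (a cone point if $\gamma$ is closed) of angle $\int_\gamma(2H-k_g)\df s$.
\end{lemma}

\begin{proof}
Locally, $\mu$ is the pullback of the metric of $M^2(\kappa)$ by the projection of the sister surface. Take an orthonormal frame whose first vector is parallel to $\nabla u$. In this frame $\mu=\operatorname{diag}(1,\nu^2)$, so $|\mathrm du|_\mu=|\mathrm du|$ and $*_\mu\mathrm du=\nu*\mathrm du$. Hence~\eqref{eq:height} is just $\Delta u=-2H\nu$.

Let $(s,y)$, $y\geq0$, be Fermi coordinates along $\gamma$. At $y=0$ we have $\nu=0$ and $\partial_y\nu=2H-k_g$, which is positive by Hopf's lemma. The sister of $\gamma$ is a vertical segment over a point $C$. Thus the sister surface projects to $\exp_C(yY(s,y))$, with $Y$ smooth and $|Y(s,0)|=1$. The polar coordinates $(r,\vartheta)$ about $C$ are therefore smooth up to $y=0$, and $r=y+O(y^2)$. As the Jacobian of the projection is $\nu$, we get $|\partial_s\vartheta|=\partial_y\nu$ at $y=0$. So $(r,\vartheta)$ are local coordinates up to $\gamma$, and the last assertion follows.
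\end{proof}

Since the vertical principal curvature $2H-k_g$ is positive, the vertical projection maps a half-neighborhood of each point of $\gamma$ homeomorphically to the side of $\gamma$ towards which $-N$ points.

Equation~\eqref{eq:height} describes spacelike graphs of constant mean curvature, in accordance with Lee's duality~\cite{Le}. We will use its standard comparison principle.

\begin{lemma}\label{lm:comp}
Let $v,w$ be continuous on a compact connected region $D$ with piecewise smooth boundary, with $v\leq w$ at some point. Assume that on $\{v>w\}$ the metric is smooth and both functions are smooth solutions of~\eqref{eq:height}. If the outer normal derivatives satisfy $\partial_nv\leq0\leq\partial_nw$ on $\partial D\cap\{v>w\}$, then $v\leq w$.
\end{lemma}

\begin{proof}
Multiply the difference of the equations by $(v-w-c)^+$, with $c>0$, and integrate by parts. The map $p\mapsto p/\sqrt{1-|p|^2}$ is strictly monotone, so $(v-w-c)^+$ is constant, hence zero.
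\end{proof}

\subsection{Rotational spheres}\label{subsec:spheres}
Define
\[
F(\psi)=\frac{4H^2+\epsilon\sin^2\psi}{4H}.
\]
Assume $\kappa>0$ and set $R=\pi/\sqrt\kappa$. Parametrize a meridian of the rotational $H$-sphere by arc length from its top. Its angle $\psi_0$ below the horizontal solves $\psi_0'=F(\psi_0)$ with $\psi_0(0)=0$ (see~\cite{AR}), that is,
\begin{equation}\label{eq:psi0}
\tan\psi_0(s)=\frac{2H}{\sqrt\kappa}\tan\frac{\sqrt\kappa\,s}{2},\qquad 0\leq s<R.
\end{equation}
The sphere is a bigraph over a disk of radius $\rho=\int_0^R\cos\psi_0$. This radius equals $2\arctan\frac1{2H}$, $\frac1H$ or $2\operatorname{artanh}\frac1{2H}$ for $\epsilon=1,0,-1$, respectively. It satisfies
\begin{equation}\label{eq:rho}
\frac{\cs_\epsilon\rho}{\sn_\epsilon\rho}=k_0,\qquad \sn_\epsilon\rho=\frac1{\sqrt{k_0^2+\epsilon}}=\frac{4H}{\kappa}.
\end{equation}

The function $U(r)=\int_{R-r}^R\sin\psi_0$ is increasing and $1$-Lipschitz on $[0,R]$, with $U(0)=0$. By~\eqref{eq:psi0}, $U(\dist(p,\cdot))$ is a smooth solution of~\eqref{eq:height} on $M^2(\kappa)\setminus\{p\}$ for every $p$.

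Let $G(x)$ be the horizontal distance covered by the meridian when it has dropped a height $x\leq U(R)$, and let $G(x)=\rho$ for $x\geq U(R)$. The meridian is convex and ends vertically. Hence $G$ is non-decreasing and concave with $G(0)=0$, so it is subadditive, and
\begin{equation}\label{eq:G}
G(U(R)-x)=\rho-O(x^2)\qquad\text{as }x\to0^+.
\end{equation}

\section{Conjugate Plateau construction over long triangles}\label{sec:plateau}

\subsection{Geodesic polygons}
Fix an integer $k\geq3$. Let $T_\lambda\subset M^2(\kappa)$ be the convex triangle $ABC$ with angle $\frac\pi k$ at $A$, angle $\frac\pi2$ at $B$, and $|AB|=\lambda$. It exists for $\lambda$ in an interval $(0,\lambda_\infty)$, where $\lambda_\infty=R$ if $\kappa>0$.

If $\kappa>0$, we extend the definition to $\lambda=\lambda_0+jR$, with $0<\lambda_0<R$ and $j\geq1$ an integer. Let $\Gamma(s)$ be the unit-speed great circle that extends the side $AB$ of $T_{\lambda_0}$, with $\Gamma(0)=A$, and keep the vertex $C$ of $T_{\lambda_0}$. We let $T_\lambda$ be the abstract triangle swept out by the minimizing segments from $C$ to $\Gamma(s)$, $0\leq s\leq\lambda$, and we put $B=\Gamma(\lambda)$. It consists of $T_{\lambda_0}$ followed by $j$ quarters of a sphere. Its angles at $A$ and $B$ are still $\frac\pi k$ and $\frac\pi2$.

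Let $\Theta$ be the angle of $T_\lambda$ at $C$. In all cases, the Gauss--Bonnet formula reads
\begin{equation}\label{eq:GB}
\kappa|T_\lambda|=\Theta+\tfrac\pi k-\tfrac\pi2 .
\end{equation}

In polar coordinates about $C$ we have $T_\lambda=\{0\leq\vartheta\leq\Theta,\ r\leq r_\Gamma(\vartheta)\}$. We work in the local model of $\E(\kappa,H)$ given by
\[
\mathrm dr^2+\sn_\kappa^2(r)\df\vartheta^2+\bigl(\mathrm dz-2H\alpha(r)\df\vartheta\bigr)^2,\qquad \alpha(r)=\int_0^r\sn_\kappa,
\]
where $z\in\R$, and $r<R$ if $\kappa>0$. Put $Z(\vartheta)=2H\int_0^\vartheta\alpha\circ r_\Gamma$. Lift $CA$ to $z=0$, $AB$ to $z=Z(\vartheta)$, and $BC$ to $z=Z(\Theta)$. These lifts are horizontal geodesics. Together with a vertical segment over $C$ they form a quadrilateral $\Lambda_\lambda$.

\begin{proposition}\label{prop:plateau}
The polygon $\Lambda_\lambda$ bounds a minimal disk $\Sigma_\lambda$ which extends smoothly by half-turns about its edges. Away from the vertical edge, $\Sigma_\lambda$ is transverse to the fibers and is a graph over $T_\lambda\setminus\{C\}$.
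\end{proposition}

\begin{proof}
If $T_\lambda$ is convex, let $W$ be the region over $T_\lambda$ with $0\leq z\leq Z(\Theta)$. Otherwise we cut this region by two helicoids, a kind of barrier also used in~\cite{MT3}.

Set $p=2H/\kappa$. Then $Z'-p=-p\cos(\sqrt\kappa\,r_\Gamma)$, and $r_\Gamma(\vartheta+\pi)=R-r_\Gamma(\vartheta)$. Thus $Z-p\vartheta$ extends to a $2\pi$-periodic function with $|Z'-p|<p$. So there are constants with $c_1<Z-p\vartheta<c_2$ and $c_2-c_1<p\pi$. Define
\[
W=\{0\leq\vartheta\leq\Theta,\ \ r\leq r_\Gamma(\vartheta),\ \ 0\leq z\leq Z(\Theta),\ \ c_1\leq z-p\vartheta\leq c_2\}.
\]
At each height, $\vartheta$ ranges over an interval of positive length less than $\pi$. Hence $W$ is an embedded ball in the model, and its opening along the axis is less than $\pi$.

The faces of $W$ are minimal. Indeed, each of them is either vertical over a geodesic, or is ruled by horizontal geodesics and invariant under the half-turns about them. Locally, $W$ is an intersection of regions bounded by these minimal surfaces, so it is mean convex in the sense of Meeks and Yau. Since $\Lambda_\lambda\subset\partial W$, it bounds an embedded least area disk $\Sigma_\lambda\subset W$ by~\cite{MY}. By the maximum principle, the interior of this disk lies in the interior of $W$.

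The angles of $\Lambda_\lambda$ divide $\pi$, so Schwarz reflection extends $\Sigma_\lambda$ across edges and vertices as a branched minimal surface. There are no branch points on the edges, by Hopf's lemma applied to the faces. At a branched vertex the disk would have an angle greater than $\pi$ and would leave $W$.

Orient $\Sigma_\lambda$ so that its angle function $\nu$ equals $1$ at $A$. Comparison with the vertical faces and Hopf's lemma show that $\nu>0$ on the horizontal edges, except over $C$. On the vertical edge $\nu=0$. A component of $\{\nu<0\}$ would be a proper subdomain with first Dirichlet eigenvalue zero for the Jacobi operator, contradicting stability. By the strong maximum principle, $\nu>0$ off the vertical edge. The projection onto $T_\lambda\setminus\{C\}$ is then a proper local diffeomorphism, hence a diffeomorphism.
\end{proof}

\subsection{Properties of the conjugate surface}
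Let $\Sigma^*_\lambda\subset M^2(\epsilon)\times\R$ be the sister $H$-surface. We keep the names $AB$, $BC$, $CA$ for its three edges lying in vertical planes. We place it so that $\nu\geq0$ and the fourth edge $\gamma$ lies in the slice $t=0$.

The height $u$ is superharmonic, vanishes on $\gamma$, and has zero normal derivative on the other edges. So $u>0$ off $\gamma$, and Lemma~\ref{lm:cone} applies. We may thus regard $u$ as a $1$-Lipschitz solution of~\eqref{eq:height} on $T_\lambda$, with $u(C)=0$ and zero normal derivative on the sides. If $L$ is the length of $\gamma$, the divergence theorem and Lemma~\ref{lm:cone} give
\begin{equation}\label{eq:flux}
L=2H|T_\lambda|,\qquad \Theta=\int_\gamma(2H-k_g)\df s.
\end{equation}

Let $\psi(s)\in(-\frac\pi2,\frac\pi2)$ be the angle of the edge $AB$ below the horizontal. Then $\nu=\cos\psi$, $u'=-\sin\psi$ and $\psi(0)=\psi(\lambda)=0$. The projection of this edge to $M^2(\epsilon)$ runs monotonically along a geodesic, and its length is
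\[
\ell(\lambda)=\int_0^\lambda\cos\psi\df s=\int_0^\lambda\sqrt{1-u'(s)^2}\df s\leq\lambda .
\]

The second inequality below is Manzano's boundary estimate~\cite{Ma}. Here both inequalities come from a single argument.

\begin{lemma}\label{lm:Q}
We have $\psi'<F(\psi)$ along $AB$, and $k_g<k_0$ along $\gamma$.
\end{lemma}

\begin{proof}
Let $Q=2H\,\mathrm{II}-\epsilon\df u^2$, where $\mathrm{II}$ is the second fundamental form with respect to $-N$. By Abresch and Rosenberg~\cite{AR}, the traceless part of $Q$ is the real part of a holomorphic quadratic differential. Map $\Sigma_\lambda^*$ conformally onto a rectangle with sides parallel to the axes, sending vertices to vertices. Write this differential as $f(\zeta)\df\zeta^2$. By the mirror symmetries, $f$ is real on the sides.

Near a vertex of angle $\frac\pi n$, choose a conformal coordinate $w$ on the extended surface in which the symmetries are linear. Invariance under the rotation of order $n$ shows that the differential is $O(|w|^{n-2})\df w^2$. Since $|\mathrm d\zeta/\mathrm dw|$ is comparable to $|w|^{n/2-1}$, the function $f$ is bounded. By reflection and Liouville's theorem, $f$ is a real constant.

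Consequently $Q(e,e)-Q(Je,Je)$, where $e$ is the unit tangent and $J$ the rotation by $\frac\pi2$, has one and the same sign along the opposite edges $AB$ and $\gamma$. It equals $4H(\psi'-F(\psi))$ on $AB$, and $4H(k_g-k_0)$ on $\gamma$. If it were non-negative, then $F(0)>0$ would prevent $\psi$ from returning to $0$ at $s=\lambda$.
\end{proof}

Note that the inequality $\psi'<F(\psi)$ still holds when the edge is traversed backwards, since both $s$ and $\psi$ change sign.

\begin{lemma}\label{lm:cont}
The length $\ell$ depends continuously on $(\lambda,H)$.
\end{lemma}

\begin{proof}
Take a sequence of admissible parameters converging to an admissible one. The minimal graphs are uniformly bounded, and they extend as graphs across the sides and around $A$ and $B$. The interior gradient estimate for bounded minimal graphs in Killing submersions~\cite{RST} gives a subsequence converging smoothly on compact subsets of $T_\lambda\setminus\{C\}$.

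The heights $u$ then converge to a solution of~\eqref{eq:height} with zero normal derivative on the sides. This solution tends to $0$ at $C$, because $0\leq u\leq r$. It is unique by Lemma~\ref{lm:comp}. Hence $u'$ converges to the right limit along $AB$.
\end{proof}

\begin{lemma}\label{lm:limits}
Let $\kappa>0$, and let $j\geq1$ be an integer.
\begin{enumerate}[(i)]
\item $\limsup_{\lambda\to jR^+}\ell(\lambda)\leq j\rho$.
\item $\ell(jR-\delta)>j\rho$ for all sufficiently small $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_0\in(0,R)$ be congruent to $\lambda$ modulo $R$. The point of $\Gamma$ nearest to $C$ is $P=\Gamma(\lambda_0)$, and $a=\dist(C,P)$ satisfies
\begin{equation}\label{eq:a}
\tan(\sqrt\kappa\,a)=\sin(\sqrt\kappa\,\lambda_0)\tan\tfrac\pi k .
\end{equation}
The function $U(r)$ has non-negative outer normal derivative on $\partial T_\lambda$. So $u\leq U(r)$ by Lemma~\ref{lm:comp}.

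Now cut $T_\lambda$ along the segments from $C$ to the points $\Gamma(\lambda_0+2iR)$, all of which are copies of $CP$. On each piece other than $T_{\lambda_0}$, the function $U(\dist(P,\cdot))-a$ is non-positive on the cuts. It has zero normal derivative on the rest of the boundary, which lies in great circles through $P$. It is therefore a lower bound for $u$. Combining both bounds,
\begin{equation}\label{eq:pinch}
\bigl|u(s)-U(\dist(P,\Gamma(s)))\bigr|\leq a\qquad\text{for }\lambda_0\leq s\leq\lambda .
\end{equation}

To prove (i), let $\lambda_0\to0$, so that $a\to0$. By~\eqref{eq:pinch}, $u(\lambda_0+\cdot)$ converges uniformly on $[0,jR]$ to the height along $j$ consecutive half-meridians of $H$-spheres. The derivatives converge weakly, and $x\mapsto\sqrt{1-x^2}$ is concave. So $\limsup\ell\leq j\rho$.

To prove (ii), let $\lambda_0=R-\delta$. By~\eqref{eq:a}, $a/\delta\to\tan\frac\pi k$ as $\delta\to0$. On $T_{\lambda_0}$, the function $U(\dist(-A,\cdot))-\delta-a$ is non-positive on $CP$ and has zero normal derivative on the other two sides. Hence $u(A)\geq U(R)-\delta-a$.

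By this bound and~\eqref{eq:pinch}, the $j+1$ points $0,\lambda_0,\lambda_0+R,\dots,\lambda$ are alternately \emph{high} ($u\geq U(R)-\delta-a$) and \emph{low} ($u\leq a$). Replace each high point by a maximum point of $u$ on the interval bounded by the adjacent low points or ends of $[0,\lambda]$. If $j\geq2$, replace also the first low point by a minimum point of $u$ between the first two high points. Then $\psi=0$ at all high points and at the first low point $s_*$. (If $j=1$, then $s_*=\lambda$.)

\emph{Claim.} If an arc of $AB$, traversed in either direction, starts at a zero of $\psi$ and ends at least $x\geq0$ lower, then $\int\cos\psi\geq G(x)$ along it.

Indeed, each component of $\{\psi>0\}$ starts at a zero of $\psi$. Let $y$ be the height lost since that start. Lemma~\ref{lm:Q} gives $\int_0^\psi\frac{\sin\varphi}{F(\varphi)}\df\varphi\leq y$, with equality for the meridian of the sphere. Hence $\cot\psi\geq G'(y)$, and a component with total drop $y_i$ contributes at least $G(y_i)$. As $\sum y_i\geq x$, the claim follows from the subadditivity of $G$.

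We next gain some length near $s_*$. After repeated reflection across the sides, the only singular points of the base are the copies of $C$. They lie at distance at least $a$ from $\Gamma(s_*)$. So the extended minimal surface contains a graph over a disk of radius $a$ centered at $\Gamma(s_*)$. Graphs are stable, and the curvature estimate for stable surfaces~\cite{RST} bounds the second fundamental form by $O(1/a)$ over the disk of radius $a/2$. The same bound follows for $|\nabla\nu|$. Since $\nu(s_*)=1$, there is $c\in(0,1)$, independent of $\delta$, such that $\nu\geq\frac12$ on $[s_*-ca,s_*]$. Moreover, $u\leq2a$ on this interval.

Remove this interval from the first of the $j$ arcs joining consecutive high and low points, and apply the claim to each arc. By~\eqref{eq:G},
\[
\ell(\lambda)\geq\tfrac12ca+j\,G\bigl(U(R)-\delta-3a\bigr)\geq j\rho+\tfrac12ca-O(\delta^2),
\]
which exceeds $j\rho$ for small $\delta$.
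\end{proof}

\section{Alexandrov embedded surfaces for every mean curvature}\label{sec:AE}

A properly immersed $H$-surface is \emph{Alexandrov embedded} if it is the boundary of a properly immersed $3$-manifold into which the mean curvature vector points.

Consider an $(m,k)$-tessellation of $M^2(\epsilon)$, that is, one by regular $m$-gons with $k$ of them at each vertex, where $m\geq2$ and $k\geq3$. Its symmetry group $\mathcal G$ is generated by the reflections in the sides of a triangle $\mathcal T$. This triangle has angle $\frac\pi k$ at a vertex of the tessellation, $\frac\pi2$ at the midpoint of an edge, and $\frac\pi m$ at the center $O$ of a face. Let $\ell_{m,k}$ be half the length of an edge. In $\s^2$ we have $\ell_{m,k}\leq\frac\pi2$, with equality for the $(2,k)$-tessellation by $k$ lunes.

\begin{theorem}\label{thm:AE}
For every $(m,k)$-tessellation of $M^2(\epsilon)$ and every $H>0$, there is a $\mathcal G$-invariant Alexandrov embedded $H$-surface of bounded height in $M^2(\epsilon)\times\R$. It is homeomorphic to the double of $M^2(\epsilon)$ minus one disk for each face.

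If $\epsilon=1$, there are such surfaces with arbitrarily large area. In particular, for all $H>0$ and $g\geq2$, the space $\s^2\times\R$ contains infinitely many non-congruent compact Alexandrov embedded $H$-surfaces of genus $g$, invariant under a rotation of order $g+1$.
\end{theorem}

\begin{remark}
Rotational spheres and tori exist for all $H>0$. So, for each $H>0$, a closed connected surface can be Alexandrov embedded in $\s^2\times\R$ with mean curvature $H$ if and only if it is orientable.
\end{remark}

\begin{proof}
Let $\kappa>0$. Since $\ell(\lambda)\leq\lambda$, Lemmas~\ref{lm:cont} and~\ref{lm:limits} give
\begin{equation}\label{eq:range}
\ell\bigl((jR,(j+1)R)\bigr)\supset(j\rho,(j+1)\rho]\qquad\text{for all integers }j\geq0 .
\end{equation}
Thus $\ell$ takes every positive value. If $\kappa\leq0$, it takes the value $\ell_{m,k}$ by~\cite[Lemma~5]{MT1} and~\cite[Section~3.2]{MT2}.

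Choose $\lambda$ with $\ell(\lambda)=\ell_{m,k}$. If $\epsilon=1$, we also allow $\ell(\lambda)=\ell_{m,k}+2\pi n$ for any positive integer $n$. The surface $\Sigma^*_\lambda$ is horizontal at $A$ and $B$. So, after an isometry, its three vertical planes are those over the sides of $\mathcal T$.

Take one copy of $\Sigma_\lambda^*$ for each element of $\mathcal G$, and glue the copies in the same way as the copies of $\mathcal T$. We get a smooth immersed $H$-surface $\Omega$, homeomorphic to $M^2(\epsilon)$ minus a disk around the center of each face. Let $S_\lambda$ be its double across the slice $t=0$.

The vertical projection $\Pi:\Omega\to M^2(\epsilon)$ is a local diffeomorphism in the interior. Along $\partial\Omega$, the surface $S_\lambda$ has positive vertical principal curvature. Therefore $(x,t)\mapsto(\Pi(x),t)$ properly immerses $\{(x,t)\in\Omega\times\R:|t|\leq u(x)\}$ as a mean convex $3$-manifold with boundary $S_\lambda$.

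For the $(2,g+1)$-tessellation, $\Omega$ is a sphere with $g+1$ holes, so $S_\lambda$ has genus $g$. Finally, the area of $\Sigma_\lambda^*$ is at least $|T_\lambda|$, which tends to infinity with $n$.
\end{proof}

\section{Embeddedness of the tessellation surfaces}\label{sec:emb}

In this section $T_\lambda$ is convex and $\ell(\lambda)=\ell_{m,k}$. This includes the surfaces of~\cite[Section~6]{MT1} and those of~\cite[Theorem~1.1]{MT2} with $k\geq3$. We will control $\gamma$ through its length and the negative part $k_g^-$ of its curvature.

\begin{lemma}\label{lm:turning}
We have $\int_\gamma k_g^-\df s<\frac\pi2$. If $\kappa>0$, then also $L<\frac\pi2\sn_\epsilon\rho$.
\end{lemma}

\begin{proof}
If $\kappa\leq0$, then $\int k_g^-\leq\int(2H-k_g)=\Theta<\frac\pi2$ by~\eqref{eq:GB} and~\eqref{eq:flux}.

Let $\kappa>0$. Spherical trigonometry gives
\begin{equation}\label{eq:Theta}
\cos\Theta=\cos(\sqrt\kappa\,\lambda)\sin\tfrac\pi k .
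\end{equation}
So $\Theta<\frac\pi2+\frac\pi k$ and $\kappa|T_\lambda|<\frac{2\pi}k$. By~\eqref{eq:flux} and~\eqref{eq:rho}, we get $L<\frac\pi k\sn_\epsilon\rho$. If $k_0\geq0$, then Lemma~\ref{lm:Q} and the identity $2H-k_0=\frac\kappa{4H}$ yield
\[
\int_\gamma k_g^-\leq\int_\gamma(k_0-k_g)=\Theta-\tfrac\kappa2|T_\lambda|=\tfrac12\bigl(\Theta+\tfrac\pi2-\tfrac\pi k\bigr)<\tfrac\pi2 .
\]

The remaining case is $\epsilon=1$ and $H<\frac12$. Here $k_g<0$, so
\[
\int_\gamma k_g^-=\Theta-4H^2|T_\lambda|=\tfrac\pi2-\tfrac\pi k+|T_\lambda|,
\]
and we must show that $|T_\lambda|<\frac\pi k$. Consider the concave function
\[
X(s)=\int_0^s\cos\psi_0=2\arctan\frac{\sin\psi_0(s)}{2H},\qquad 0\leq s\leq R.
\]
Traverse each component of $\{\psi\neq0\}\subset AB$ from its higher end. Lemma~\ref{lm:Q} gives $0<\psi\leq\psi_0$ there, so a component of length $l$ contributes at least $X(l)$ to $\ell$. As $X$ is subadditive and $X(s)\leq s$, we obtain $X(\lambda)\leq\ell(\lambda)\leq\frac\pi2$.

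Thus $\sin\psi_0(\lambda)\leq2H$, which by~\eqref{eq:psi0} means that $\cos(\sqrt\kappa\,\lambda)\geq-4H^2$. Now~\eqref{eq:Theta} gives
\[
\sin(\Theta-\tfrac\pi2)\leq4H^2\sin\tfrac\pi k<\sin\tfrac{4H^2\pi}k .
\]
By~\eqref{eq:GB}, $\kappa|T_\lambda|<(4H^2+1)\frac\pi k=\kappa\frac\pi k$.
\end{proof}

\begin{lemma}\label{lm:simple}
Let $\beta\subset M^2(\epsilon)$ be the geodesic orthogonal to $\gamma$ at one of its endpoints. Then $\gamma$ is simple and meets $\beta$ only at that endpoint.
\end{lemma}

\begin{proof}
Assume first that $\epsilon\leq0$. Start $\gamma$ at $\beta$, and let $d$ be the signed distance to $\beta$, initially increasing along $\gamma$. Let $\omega$ be the angle from $\nabla d$ to $\gamma'$, measured towards $-N$. Then $\omega(0)=0$, and
\[
d'=\cos\omega,\qquad \omega'=k_g+\epsilon\,\frac{\sn_\epsilon d}{\cs_\epsilon d}\sin\omega,\qquad (\cs_\epsilon d\,\sin\omega)'=k_g\,(\sn_\epsilon d)' .
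\]
It suffices to see that $|\omega|$ never reaches $\frac\pi2$. Until it does, $d$ is positive and increasing. Where $\omega<0$ we have $\omega'\geq-k_g^-$, so $\omega$ cannot reach $-\frac\pi2$ by Lemma~\ref{lm:turning}.

Set $b=k_0$ if $\kappa>0$, and $b=1$ if $\kappa\leq0$. Then $k_g<b$ by Lemmas~\ref{lm:Q} and~\ref{lm:cone}. The third equation gives $\cs_\epsilon d\,\sin\omega\leq b\sn_\epsilon d$. Hence $\omega'\leq b+\frac\epsilon b\sin^2\omega$ where $\omega\geq0$. Reaching $\frac\pi2$ therefore requires a length of at least
\[
\int_0^{\pi/2}\frac{b\df\omega}{b^2+\epsilon\sin^2\omega}.
\]
This integral diverges if $\kappa\leq0$, and equals $\frac\pi2\sn_\epsilon\rho>L$ if $\kappa>0$.

Assume now that $\epsilon=1$. The union of $\gamma$ and its mirror image in $\beta$ is a smooth arc of length less than $\pi\sin\rho$, with $k_g<\cot\rho$ and $\int k_g^-<\pi$. If the statement fails, this arc contains a simple loop $\sigma$ with at most one corner. Being shorter than $\pi$, the loop bounds a disk $D$ inside an open hemisphere. There are two cases.
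\begin{itemize}
\item The normal $-N$ points into $D$. The isoperimetric inequality gives $|D|\leq\frac1{2\pi}|\sigma|^2<\frac\pi2\sin^2\rho$. The Gauss--Bonnet formula then leads to the contradiction
\[
\pi\leq|D|+\int_\sigma k_g<\tfrac\pi2\sin^2\rho+\pi\max\{\cos\rho,0\}\leq\pi .
\]
\item The normal $-N$ points out of $D$. Let $K$ be the convex hull of $D$. Let $q$ be the corner of $\sigma$ if it lies on $\partial K$, and any point of $\partial K$ otherwise. Let $\iota\leq\pi$ be the interior angle of $K$ at $q$. Since $K$ has diameter less than $\frac\pi2$, we have $|K|<\iota$. Away from $q$, the curve $\partial K$ is $C^{1,1}$. Its curvature equals $k_g^-$ almost everywhere on $\sigma\cap\partial K$, and vanishes elsewhere. So
\[
\int_\sigma k_g^-\geq2\pi-|K|-(\pi-\iota)>\pi,
\]
which is again a contradiction.\qedhere
\end{itemize}
\end{proof}

Let $H_{m,k}$ be the value of $H$ for which $\rho=\ell_{m,k}$. This is the upper bound in~\cite{MT2}. It exceeds $\frac12$ if $\epsilon=-1$, and $H_{2,k}=\frac12$ in $\s^2\times\R$.

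\begin{theorem}\label{thm:emb}
If $T_\lambda$ is convex and $\ell(\lambda)=\ell_{m,k}$, then $S_\lambda$ is a properly embedded bigraph. Moreover, there is $\eta>0$, depending on the tessellation, such that these surfaces exist for all $0<H<H_{m,k}+\eta$.
\end{theorem}

\begin{remark}
For $\epsilon=-1$ and $H=\frac12$ this is the conjecture in~\cite{MT1}, and for $\epsilon=0$ it covers Lawson's doubly periodic surfaces. In $\s^2\times\R$ it gives embedded $\frac12$-surfaces of every genus $g\geq2$. It also shows that the Platonic examples in~\cite{MT2}, of genus $3$, $5$, $7$, $11$ and $19$, are embedded throughout their range.
\end{remark}

\begin{proof}
Let $\beta_A$ and $\beta_B$ be the geodesics lying under the edges $CA$ and $BC$. They bound a sector with vertex $O$ containing $\mathcal T$, which is a lune if $\epsilon=1$. Along each of these edges, the inner conormal of $\Sigma^*_\lambda$ is orthogonal to the vertical plane. It points to the side of $\mathcal T$, because it does so at $A$ and $B$. By Lemma~\ref{lm:simple}, $\gamma$ is a simple arc which joins the two open sides of the sector through its interior. Its $2m$ images under the stabilizer of $O$ thus form a Jordan curve bounding a disk $D\ni O$.

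The projection of the edge $BC$ moves monotonically along $\beta_B$, and it starts in the direction of $O$. This edge reaches $\gamma$ descending vertically, so at that point $N$ is the direction of motion. Hence $N$ points into $D$. By the observation after Lemma~\ref{lm:cone}, a collar of the corresponding component of $\partial\Omega$ projects to the exterior of $D$.

Attach the images of $D$ under $\mathcal G$ to the corresponding components of $\partial\Omega$. Then $\Pi$ extends to a $\mathcal G$-equivariant local homeomorphism from a connected surface without boundary to $M^2(\epsilon)$. The group acts properly and cocompactly on both surfaces, so this map is proper and hence a covering. As $M^2(\epsilon)$ is simply connected, it is a homeomorphism. Thus $\Pi$ is injective on $\Omega$, and $S_\lambda$ is an embedded bigraph.

Existence for $\kappa\leq0$ was recalled in the proof of Theorem~\ref{thm:AE}. For $\kappa>0$ and $H\leq H_{m,k}$, it follows from~\eqref{eq:range} with $j=0$. At $H=H_{m,k}$, Lemma~\ref{lm:limits} gives $\lambda<R$ with $\ell(\lambda)>\ell_{m,k}$. This inequality persists for nearby $H$ by Lemma~\ref{lm:cont}, and the intermediate value theorem finishes the proof.
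\end{proof}

Passing to the quotient, we obtain an embedded version of the last corollary of~\cite{MT1}.

\begin{corollary}
Let $M$ be a closed orientable hyperbolic surface of genus $g$, obtained as a quotient of an $(m,k)$-tessellation with $n$ faces in $M$. Then $M\times\R$ contains a compact $H$-surface of genus $2g+n-1$ which is embedded if $0<H\leq H_{m,k}$, and in particular if $0<H\leq\frac12$. It contains an Alexandrov embedded one for every $H>0$.
\end{corollary}

\section{An obstruction to embeddedness in $\s^2\times\R$}\label{sec:gap}

We now use the cone metric in the opposite direction, starting from an arbitrary embedded surface. We need the following result of Mondello and Panov~\cite[Theorem~A]{MP}; for three cone points see also Eremenko~\cite{Er}.
\begin{quote}\itshape
If a sphere carries a metric of curvature $1$ with cone angles $2\pi\theta_1,\dots,2\pi\theta_n$, then $\sum_i|\theta_i-1-n_i|\geq1$ for all integers $n_i$ whose sum is odd.
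\end{quote}

\begin{theorem}\label{thm:gap}
Let $S\subset\s^2\times\R$ be a compact connected embedded $H$-surface of genus $g\geq2$. If $S$ is invariant under a rotation of order $g+1$ about a vertical geodesic, then
\[
4H^2<1+\frac2g\qquad\text{or}\qquad 4H^2>g .
\]
\end{theorem}

\begin{remark}
The excluded range is non-empty for every $g\geq2$. For $g=2$ it is the single value $H=1/\sqrt2$. So ``Alexandrov embedded'' cannot be replaced by ``embedded'' in the last assertion of Theorem~\ref{thm:AE} for any genus.
\end{remark}

\begin{proof}
By Alexandrov reflection with respect to slices, $S$ is a symmetric bigraph over a compact domain $\Omega\subset\s^2$, and $\nu>0$ on its open upper half. The complement of $\Omega$ consists of $k=g+1\geq3$ disks, which we call holes.

If a non-trivial power of the rotation preserves a hole, then the closure of that hole contains a pole of the rotation, and the hole is invariant. So there are at most two such holes, and the others come in orbits of $k$ elements. Since there are $k\geq3$ holes in all, they form a single orbit, and both poles are interior to $\Omega$.

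Apply Lemma~\ref{lm:cone} to the upper half of $S$. We get a sphere of curvature $\kappa=4H^2+1$ and area $|\Omega|$, with $k$ cone points of the same angle $2\pi\theta$. By the Gauss--Bonnet formula,
\[
\kappa|\Omega|=2\pi\bigl(2+k(\theta-1)\bigr).
\]
Its quotient by the rotation is a sphere with cone angles $\frac{2\pi}k$, $\frac{2\pi}k$ and $2\pi\theta$. The result quoted above, with $(n_1,n_2,n_3)=(-1,-1,1)$, gives $\frac2k+|\theta-2|\geq1$. Therefore
\[
\kappa|\Omega|\leq8\pi\qquad\text{or}\qquad\kappa|\Omega|\geq4\pi k .
\]
In the second case, $|\Omega|<4\pi$ implies $\kappa>k$, that is, $4H^2>g$.

Assume we are in the first case. Integrating $\Delta u=-2H\nu$ shows that $\partial\Omega$ has length $2H|\Omega|$. So each hole has perimeter $2H|\Omega|/k$ and area $(4\pi-|\Omega|)/k$. The isoperimetric inequality in $\s^2$ gives
\begin{equation}\label{eq:iso}
4H^2|\Omega|^2\geq(4\pi-|\Omega|)(4\pi g+|\Omega|).
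\end{equation}
If equality held, the holes would be round. The Jacobi function given by the rotations about the center of a hole would then vanish on its boundary together with its normal derivative. By unique continuation $S$ would be a surface of revolution, which is impossible since $g\geq2$. Hence~\eqref{eq:iso} is strict, and
\[
16\pi^2g<\kappa|\Omega|^2+4\pi(g-1)|\Omega|\leq\frac{32\pi^2(g+1)}{\kappa}.
\]
Thus $\kappa<2+\frac2g$, that is, $4H^2<1+\frac2g$.
\end{proof}

\begin{corollary}
Given $H>0$, consider the integers $g\geq2$ for which $\s^2\times\R$ contains a compact connected embedded $H$-surface of genus $g$ invariant under a rotation of order $g+1$ about a vertical geodesic. If $H\leq\frac12$, every $g\geq2$ has this property. If $H>\frac12$, only finitely many do, and they satisfy
\[
g<\max\Bigl\{4H^2,\frac{2}{4H^2-1}\Bigr\}.
\]
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{thm:emb} for the $(2,g+1)$-tessellation. The second is a restatement of Theorem~\ref{thm:gap}.
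\end{proof}

\end{document}
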